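\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LE}{\mathfrak{LE}}
\newcommand{\CLE}{\mathfrak{CLE}}
\newcommand{\HG}{\widetilde{H}_G}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}

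\begin{document}

\title{Torsion in local equivalence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local equivalence group of $\Pin(2)$-equivariant Seiberg--Witten Floer theory, its chain-level version, and the local equivalence group of knot-like complexes over $\F[U,V]$ each contain $(\Z/2\Z)^\infty$. The Manolescu invariant $\alpha$ and the invariants $V_0$ and $\nu^+$ are unbounded on elements of order two. The examples come from a general construction which turns two maps of tensor square zero into a self-dual object. We also show that the torsion subgroup of the involutive knot Floer local equivalence group is infinite.
\end{abstract}
\maketitle

\section{Introduction}
The Floer complex of a homology sphere or of a knot becomes standard after a suitable localization. Two such complexes are called \emph{locally equivalent} if there are maps in both directions which become equivalences after localizing. Local equivalence classes form an abelian group, and many invariants of the homology cobordism group $\Theta^3_{\Z}$ and of the smooth knot concordance group $\mathcal{C}$ factor through a group of this kind.

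For Manolescu's $\Pin(2)$-equivariant Seiberg--Witten Floer spectrum~\cite{Man16}, Stoffregen~\cite{Sto20} defined the \emph{local equivalence group} $\LE$ and the \emph{chain local equivalence group} $\CLE$, together with homomorphisms
\[
\Theta^3_{\Z}\rightarrow \LE\rightarrow \CLE .
\]
In the same way, the full knot Floer complex gives a homomorphism $\mathcal{C}\rightarrow\mathfrak{C}$, where $\mathfrak{C}$ is the local equivalence group of knot-like complexes over $\F[U,V]$; see \cite{Hom17,Sato,Zem19}. Manolescu~\cite{ManICM} asked for the structure of $\LE$ and $\CLE$, and the structure of $\mathfrak{C}$ is also unknown. These groups can distinguish a class of finite order from zero only if they have torsion themselves, so we consider the following basic case of the problem.

\begin{qn}\label{qn:main}
Are the groups $\LE$, $\CLE$, and $\mathfrak{C}$ torsion-free?
\end{qn}

There is evidence for a positive answer. Dai, Hom, Stoffregen, and Truong proved that the analogue of $\mathfrak{C}$ over $\F[U,V]/(UV)$ is totally ordered~\cite{DHST21}, and that the same is true of the almost local equivalence group of involutive Heegaard Floer homology~\cite{DHST23}. Both groups are therefore torsion-free. Moreover, every additive real-valued invariant, such as $\delta$, $\tau$, or $\Upsilon(t)$, vanishes on torsion.

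On the other hand, torsion is known in the involutive theories, where a complex carries a homotopy involution as extra data. The figure-eight knot has order two in Zemke's group $\mathfrak{I}_K$~\cite{HM17,Zem19}, and \cite{DHST23} contains a self-dual $\iota$-complex which is not locally trivial. In both cases the class becomes trivial once the involution is forgotten. Recently, Lipshitz~\cite{Lip26} has studied torsion in local equivalence groups coming from Khovanov homology. To our knowledge, no torsion was known in any of the groups in Question~\ref{qn:main}. We answer the question negatively for all three.

\begin{thm}\label{thm:pin}
For every positive integer $n$, there is an element $[M_n]$ of order two in $\LE$ whose Manolescu invariants are
\[
\alpha(M_n)=2n,\qquad \beta(M_n)=0,\qquad \gamma(M_n)=-2n.
\]
Its image in $\CLE$ also has order two. In particular, both $\LE$ and $\CLE$ contain a subgroup isomorphic to $(\Z/2\Z)^\infty$.
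\end{thm}

The corresponding examples in knot Floer theory have only nine generators.

\begin{thm}\label{thm:cfk}
For every positive integer $n$, there is a symmetric knot-like complex $C_n$ of order two in $\mathfrak{C}$ with $V_0(C_n)=\nu^+(C_n)=n$. The classes of $C_1,C_2,C_4,C_8,\ldots$ form a basis of a subgroup isomorphic to $(\Z/2\Z)^\infty$.
\end{thm}

Thus no value of $\alpha$, $V_0$, or $\nu^+$, however large, forces a local equivalence class to have infinite order. Theorem~\ref{thm:cfk} also shows that the relation $UV=0$ in \cite{DHST21} cannot be weakened, since the complex $C_1$ still has order two modulo any smaller bigraded ideal (Corollary~\ref{cor:truncation}). A small change in the construction gives the following.

\begin{thm}\label{thm:iotak}
The group $\mathfrak{I}_K$ contains a subgroup isomorphic to $(\Z/2\Z)^\infty$.
\end{thm}

These theorems concern the groups in which the Floer invariants take their values. We do not claim that our examples are realized by homology spheres or by knots.

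\subsection*{Organization and proof outline}
The inverse of a local equivalence class is represented by the dual object, so we look for self-dual objects which are not locally trivial. As in the example of \cite{DHST23}, we place the unit between a torsion object $A$ and its dual. In our setting, the three pieces must be glued along a null-homotopy, and duality replaces it by its transpose. In characteristic two we cannot average the two.

In Section~\ref{sec:selfdual}, we show that when the attaching map is a tensor product of two maps of tensor square zero, there is a preferred null-homotopy, and it is homotopic to its transpose. In Section~\ref{sec:pin}, we apply this to the Euler classes of the quaternionic and sign representations of $\Pin(2)$ and prove Theorem~\ref{thm:pin}. In Section~\ref{sec:cfk}, we write out the construction for $U^n$ and $V^n$ and prove Theorem~\ref{thm:cfk} by a direct calculation. We also show there that a self-duality of a nontrivial class is never symmetric. Theorem~\ref{thm:iotak} is proved in Section~\ref{sec:iotak}.

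\subsection*{Questions}
The first question left open is that of realization.

\begin{qn}
Is some $[M_n]$ the class of a homology sphere? Is some $[C_n]$ the class of a knot in $S^3$?
\end{qn}

Since our method rests on duality, it only produces elements of order two.

\begin{qn}
Does any of $\LE$, $\CLE$, and $\mathfrak{C}$ contain an element of finite order greater than two?
\end{qn}

\subsection*{Notation and conventions}
Cohomology is taken with coefficients in $\F$. We write $G=\Pin(2)=S^1\cup jS^1$, and we denote its quaternionic representation by $\HH$ and the sign representation of $G/S^1$ by $\Rt$. The dual of an object or a map is indicated by the superscript $\vee$, and $\fib$ and $\cof$ denote homotopy fibers and cofibers. We use $\sim$ for homotopy of maps and $\simeq$ for equivalence of objects. The group $(\Z/2\Z)^\infty$ is the direct sum of countably infinitely many copies of $\Z/2\Z$.

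\section{Self-dual objects from isotropic maps}\label{sec:selfdual}
In this section, $\mathcal{T}$ is a stable symmetric monoidal $\infty$-category with unit $\one$, whose tensor product is exact in each variable. All objects that we consider are dualizable, and we identify an object with its double dual. The examples to keep in mind are equivariant spectra and finitely generated free chain complexes.

Suppose that we are given maps
\[
A'\xrightarrow{\ f\ }\one\xrightarrow{\ g\ }A
\]
and a null-homotopy $h$ of $gf$. This is a homotopical version of a monad in the sense of Horrocks~\cite{Hor64}. The null-homotopy determines a lift $\tilde f\colon A'\rightarrow\fib(g)$ of $f$ and an extension $\tilde g\colon\cof(f)\rightarrow A$ of $g$. We set
\[
M(f,g,h):=\cof(\tilde f)\simeq\fib(\tilde g).
\]
The two descriptions agree because each is the suspension of the total fiber of the square with vertices $A',\one,0,A$ defined by $h$. Up to equivalence, $M(f,g,h)$ depends on $h$ only through its homotopy class as a path from $gf$ to $0$. Since duality exchanges fibers and cofibers, we have
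\begin{equation}\label{eq:dual}
M(f,g,h)^\vee\simeq M(g^\vee,f^\vee,h^\vee).
\end{equation}

\begin{defn}
A map $g\colon\one\rightarrow A$ is \emph{isotropic} if $gg^\vee\colon A^\vee\rightarrow A$ is null-homotopic, or equivalently, if $g\otimes g$ is null-homotopic.
\end{defn}

\begin{exmp}\label{exmp:isotropic}
Given any map $a\colon\one\rightarrow L$, let $A(a)$ be the cofiber of $aa^\vee\colon L^\vee\rightarrow L$, and let $g(a)$ be the composite of $a$ with the canonical map $L\rightarrow A(a)$. By construction, $g(a)\circ a^\vee\sim0$. Dualizing gives a cofiber sequence
\begin{equation}\label{eq:dualcofiber}
A(a)^\vee\rightarrow L^\vee\xrightarrow{\ aa^\vee\ }L,
\end{equation}
and $g(a)^\vee$ is the composite of its first map with $a^\vee$. Hence $g(a)$ is isotropic.
\end{exmp}

If $g$ is isotropic and $h$ is a null-homotopy of $gg^\vee$, then by \eqref{eq:dual} the dual of $M(g^\vee,g,h)$ is $M(g^\vee,g,h^\vee)$. In general, $h$ and $h^\vee$ need not be homotopic. We use a second isotropic map to kill their difference.

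Let $g_1\colon\one\rightarrow A_1$ and $g_2\colon\one\rightarrow A_2$ be isotropic, and put
\[
A=A_1\otimes A_2,\qquad i=g_1\otimes\id\colon A_2\rightarrow A,\qquad g=i\circ g_2\sim g_1\otimes g_2 .
\]
Choose a null-homotopy $h_2$ of $g_2g_2^\vee$. Then $i\circ h_2\circ i^\vee$ is a null-homotopy of $gg^\vee=i\,g_2g_2^\vee\, i^\vee$, and we define
\[
M(g_1,g_2):=M\left(g^\vee,\,g,\,i\circ h_2\circ i^\vee\right).
\]

\begin{prop}\label{prop:selfdual}
The object $M=M(g_1,g_2)$ satisfies $M\simeq M^\vee$. Moreover, if $P=\fib(g)$, then there is a lift $\ell\colon A_2^\vee\rightarrow P$ of $g_2^\vee$ and a cofiber sequence
\begin{equation}\label{eq:M}
A^\vee\xrightarrow{\ \ell\circ i^\vee\ }P\rightarrow M.
\end{equation}
\end{prop}
\begin{proof}
We first show that the homotopy class of the path $i\circ h_2\circ i^\vee$ does not depend on $h_2$. Two null-homotopies of $g_2g_2^\vee$ differ by a loop based at $0$ in the space of maps from $A_2^\vee$ to $A_2$, that is, by a map $\theta\colon\Sigma A_2^\vee\rightarrow A_2$. The resulting null-homotopies of $gg^\vee$ differ by
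\[
i\circ\theta\circ\Sigma i^\vee=(g_1\otimes\id)\circ\theta\circ\Sigma(g_1^\vee\otimes\id)\sim(g_1g_1^\vee)\otimes\theta .
\]
This is null-homotopic because $g_1$ is isotropic.

The dual of the null-homotopy $i\circ h_2\circ i^\vee$ is $i\circ h_2^\vee\circ i^\vee$, and $h_2^\vee$ is again a null-homotopy of $g_2g_2^\vee$. By \eqref{eq:dual} and the previous paragraph, we get
\[
M^\vee\simeq M\left(g^\vee,g,i\circ h_2^\vee\circ i^\vee\right)\simeq M\left(g^\vee,g,i\circ h_2\circ i^\vee\right)=M.
\]

Finally, $i\circ h_2$ is a null-homotopy of $g\circ g_2^\vee$, so it determines a lift $\ell\colon A_2^\vee\rightarrow P$ of $g_2^\vee$. The lift of $g^\vee=g_2^\vee\circ i^\vee$ determined by $i\circ h_2\circ i^\vee$ is then $\ell\circ i^\vee$, which gives \eqref{eq:M}.
\end{proof}

\section{The $\Pin(2)$-equivariant local equivalence groups}\label{sec:pin}
We begin by recalling what we need from \cite{Man16,Sto20}. A \emph{space of type SWF at level $m$} is a finite pointed $G$-CW complex $X$ such that $X^{S^1}$ is $G$-homotopy equivalent to $S^{m\Rt}$ and $G$ acts freely on $X\smallsetminus X^{S^1}$. We work in the equivariant Spanier--Whitehead category, obtained from finite pointed $G$-CW complexes by inverting the representation spheres of $\mathbb{R}$, $\Rt$, and $\HH$. The objects that we use are built from such invertible spheres by taking finitely many cofibers, so they are dualizable and Section~\ref{sec:selfdual} applies to them.

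The elements of $\LE$ are represented by formal desuspensions of spaces of type SWF. A stable $G$-map is \emph{local} if it is an equivalence on $S^1$-fixed points, and two objects represent the same element if there are local maps in both directions. The group operation is the smash product, and the inverse is given by the Spanier--Whitehead dual. Passing to cellular chains over $\F$ gives the homomorphism $\LE\rightarrow\CLE$.

We only need objects of the form $M=\Sigma^{-m\Rt}\Sigma^{-n\HH}X$, where $X$ is of type SWF at level $m$ and $n$ is an integer. We call these \emph{normalized}. The Borel cohomology $\HG^*(M)$ is a module over
\[
\Lambda:=H^*(BG)=\F[q,v]/(q^3),\qquad \deg q=1,\quad\deg v=4,
\]
and we call a class \emph{nontorsion} if no power of $v$ annihilates it. For normalized $M$, the first Manolescu invariant is
\[
\alpha(M)=\min\left\{2k \;\middle|\; k\in\Z \text{ and } \HG^{4k}(M)\text{ contains a nontorsion class}\right\}.
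\]
The invariants $\beta$ and $\gamma$ are defined similarly from the degrees congruent to $1$ and $2$ modulo $4$. All three vanish on $S^0$ and depend only on the class in $\CLE$~\cite{Sto20}. They satisfy the duality formulae~\cite{Man16}
\begin{equation}\label{eq:duality}
\alpha(M^\vee)=-\gamma(M)\qquad\text{and}\qquad\beta(M^\vee)=-\beta(M).
\end{equation}

For a representation $W$, let $a_W\colon S^0\rightarrow S^W$ be the inclusion. Fix a positive integer $n$. In the notation of Example~\ref{exmp:isotropic}, we take
\[
g_1=g(a_{n\HH})\colon S^0\rightarrow A_1,\qquad g_2=g(a_{\Rt})\colon S^0\rightarrow A_2,\qquad M_n:=M(g_1,g_2).
\]
We keep the notation $A$, $i$, $g$, $P$, and $\ell$ from Section~\ref{sec:selfdual}.

We say that an object is \emph{finite free} if it is built from finitely many cells $\Sigma^kG_+$ with $k\in\Z$. Finite free objects are closed under fibers, cofibers, and extensions. They are also closed under smashing with $S^{\pm W}$, since $S^W\wedge G_+\simeq\Sigma^{\dim W}G_+$. The Borel cohomology of a finite free object is finite-dimensional, and so it is annihilated by a power of $v$.

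\begin{lem}\label{lem:swf}
The objects $A$ and $A^\vee$ are finite free, and $M_n$ is equivalent to a normalized object.
\end{lem}
\begin{proof}
Write $a=a_{n\HH}$. The cofiber of $a$ is $\Sigma S(n\HH)_+$, which is finite free because $G$ acts freely on the unit sphere $S(n\HH)$. The map $a^\vee$ is equivalent to $S^{-n\HH}\wedge a$, so its cofiber is finite free as well. It follows that $A_1=\cof(aa^\vee)$ and $A_1^\vee=\fib(aa^\vee)$ are finite free. Since $A_2$ and $A_2^\vee$ are built from $S^{\Rt}$ and $S^{-\Rt}$, the same holds for $A$ and $A^\vee$.

Since $g_1a^\vee\sim0$, we have $ga^\vee\sim0$. Hence $a^\vee\colon S^{-n\HH}\rightarrow S^0$ lifts to $P$. The cofibers of $a^\vee$, of $P\rightarrow S^0$, and of $P\rightarrow M_n$ are finite free, and therefore so is the cofiber of the composite $S^{-n\HH}\rightarrow P\rightarrow M_n$. In other words, $\Sigma^{n\HH}M_n$ is obtained from $S^0$ by successively coning off finitely many stable maps with sources of the form $\Sigma^kG_+$.

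Now suspend by $m\Rt$. The sources become $G_+\wedge S^{k+m}$, and a $G$-map out of this space, stable or unstable, is the same as a nonequivariant map out of $S^{k+m}$. There is a constant $c$, independent of $m$, such that $k\le c$ for each cell and each intermediate stage is nonequivariantly $(m-c)$-connected. For large $m$, induction and the Freudenthal suspension theorem show that all of the attaching maps are realized by maps of spaces. Thus $\Sigma^{m\Rt}\Sigma^{n\HH}M_n$ is represented by $S^{m\Rt}$ with finitely many free cells attached, which is $G$-homotopy equivalent to a space of type SWF at level $m$.
\end{proof}

The factorization of the attaching map in \eqref{eq:M} allows us to compute $\alpha$ without finding the whole cohomology of $M_n$.

\begin{lem}\label{lem:alpha}
We have $\alpha(M_n)=2n$.
\end{lem}
\begin{proof}
Under the Thom isomorphisms, both $a_W$ and $a_W^\vee$ induce multiplication by the mod $2$ Euler class of $W$. This class is $q$ for $W=\Rt$ and $v^n$ for $W=n\HH$. Hence \eqref{eq:dualcofiber} gives, up to grading shifts, an exact sequence
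\[
0\rightarrow\Lambda/(q^2)\rightarrow\HG^*(A_2^\vee)\rightarrow\ker\left(q^2\colon\Lambda\rightarrow\Lambda\right)\rightarrow0,
\]
and $y:=(g_2^\vee)^*(1)$ is the image of $q\in\Lambda/(q^2)$. The outer terms are free over $\F[v]$, with bases $\{1,q\}$ and $\{q,q^2\}$. So $N:=\HG^*(A_2^\vee)$ is a free $\F[v]$-module, and $y$ is a member of a basis.

Next, smash the sequence \eqref{eq:dualcofiber} for $a_{n\HH}$ with $A_2^\vee$. Since $v^{2n}$ acts injectively on $N$, we obtain an identification
\begin{equation}\label{eq:quotient}
\HG^*(A^\vee)\cong N/v^{2n}N,\qquad\text{under which}\qquad(i^\vee)^*(z)=v^nz \bmod v^{2n}N .
\end{equation}

Let $p\colon P\rightarrow S^0$ be the canonical map, so that $p\ell\sim g_2^\vee$. By Lemma~\ref{lem:swf}, the maps $p$ and $P\rightarrow M_n$ induce isomorphisms on Borel cohomology after inverting $v$.

Suppose that $\HG^{4k}(M_n)$ contains a nontorsion class, and let $x$ be its restriction to $P$. The only nonzero element of $v^{-1}\Lambda$ in degree $4k$ is $v^k$, so $v^rx=p^*(v^{r+k})$ for large $r$. Applying $\ell^*$ gives
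\[
v^r\ell^*(x)=v^{r+k}y .
\]
Since $y$ belongs to a basis of the free module $N$, it follows that $k\ge0$ and $\ell^*(x)=v^ky$. The class $x$ extends over $M_n$, so \eqref{eq:M} and \eqref{eq:quotient} imply that
\[
0=(i^\vee)^*\ell^*(x)=v^{n+k}y\quad\text{in }N/v^{2n}N .
\]
Therefore $k\ge n$.

Conversely, the nontorsion class $p^*(v^n)$ pulls back to $v^{2n}y=0$ in $\HG^*(A^\vee)$. It therefore extends to a nontorsion class in $\HG^{4n}(M_n)$.
\end{proof}

We can now prove Theorem~\ref{thm:pin}, which we restate for convenience.

\begin{thm}
The class $[M_n]$ has order two in both $\LE$ and $\CLE$, and its Manolescu invariants are $(\alpha,\beta,\gamma)=(2n,0,-2n)$. In either group, the classes $[M_n]$ generate a subgroup isomorphic to $(\Z/2\Z)^\infty$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:swf}, the object $M_n$ defines an element of $\LE$. Proposition~\ref{prop:selfdual} gives $M_n\simeq M_n^\vee$, so $2[M_n]=0$. The values of the Manolescu invariants follow from Lemma~\ref{lem:alpha} and \eqref{eq:duality}.

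Since $\alpha$ factors through $\CLE$, the classes $[M_n]$ are nonzero and pairwise distinct in both groups. Hence they generate an $\F$-vector space of countably infinite dimension.
\end{proof}

\section{Knot-like complexes}\label{sec:cfk}
Let $R=\F[U,V]$, bigraded by $\gr U=(-2,0)$ and $\gr V=(0,-2)$.

\begin{defn}
A \emph{knot-like complex} is a finitely generated free bigraded complex $C$ over $R$, with differential of bidegree $(-1,-1)$, such that
\[
H_*(U^{-1}C)\cong U^{-1}R\qquad\text{and}\qquad H_*(V^{-1}C)\cong V^{-1}R
\]
as bigraded modules. It is \emph{symmetric} if it is homotopy equivalent to the complex obtained by exchanging $U$ with $V$ and exchanging the two gradings. A bigrading-preserving chain map is \emph{local} if it induces an isomorphism on homology after inverting $UV$.
\end{defn}

The knot Floer complex of a knot in $S^3$ is a symmetric knot-like complex. Local equivalence classes form the group $\mathfrak{C}$ under the tensor product, with identity $[R]$ and inverse $-[C]=[C^\vee]$; see \cite{Hom17,Sato,Zem19}. Symmetry is sometimes included in the definition, and our results hold with either convention.

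We call a cycle \emph{nontorsion} if its homology class is nonzero after inverting $UV$. The invariants $V_0$ and $\nu^+$ (see \cite{HW16}) are given by
\begin{align*}
V_0(C)&=\min\{k\mid C\text{ has a nontorsion cycle of bidegree }(-2k,-2k)\},\\
\nu^+(C)&=\min\{k\ge0\mid C\text{ has a nontorsion cycle of bidegree }(-2k,0)\}.
\end{align*}
They depend only on the local equivalence class and vanish on $R$. The tensor product of two nontorsion cycles is nontorsion, so
\begin{equation}\label{eq:subadd}
V_0(C\otimes D)\le V_0(C)+V_0(D).
\end{equation}

We now write out the construction of Section~\ref{sec:selfdual} for the elements
\[
s=U^n\qquad\text{and}\qquad t=V^n,
\]
where $n$ is a positive integer. All of the properties that we need are checked directly below. Let $C_n$ be freely generated by $x$ and by $a_i,b_i,c_i,d_i$ for $i=1,2$, in bidegrees
\begin{gather*}
\gr x=(0,0),\qquad \gr b_i=(2n,-2n),\qquad \gr c_i=(-2n,2n),\\
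\gr a_i=(2n-1,2n-1),\qquad \gr d_i=(1-2n,1-2n).
\end{gather*}
The differential is given by
\begin{align*}
\partial d_1&=s^2b_1+t^2c_1+st\,x, & \partial b_1&=t^2(a_1+a_2), & \partial c_1&=s^2a_1,\\
\partial d_2&=s^2b_2+t^2c_2, & \partial b_2&=t^2a_2, & \partial c_2&=s^2a_2,\\
\partial x&=st\,a_2, & \partial a_1&=0, & \partial a_2&=0.
\end{align*}
We have $\partial^2d_1=s^2t^2\big((a_1+a_2)+a_1+a_2\big)=0$ and $\partial^2d_2=0$, so $C_n$ is a chain complex.

\begin{lem}\label{lem:knotlike}
The complex $C_n$ is a symmetric knot-like complex with $V_0(C_n)=\nu^+(C_n)=n$.
\end{lem}
\begin{proof}
Let $S$ be the span of $a_2,b_2,c_2,d_2$. Then
\[
S\subset S\oplus Rx\subset C_n
\]
is a filtration by subcomplexes. Its middle quotient is $R$. The other two quotients are Koszul complexes on $s^2$ and $t^2$, which become acyclic after inverting either $U$ or $V$. Hence $C_n$ is knot-like, and a cycle in $S\oplus Rx$ is nontorsion whenever its coefficient of $x$ is nonzero.

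For symmetry, consider the bijection which exchanges $U$ with $V$, exchanges $b_i$ with $c_i$, sends $a_1$ to $a_1+a_2$, and fixes $x,a_2,d_1,d_2$. It commutes with $\partial$ and exchanges the two gradings, as required.

If $k<n$, then no nonzero multiple of $b_i$ or $c_i$ has bidegree $(-2k,-2k)$ or $(-2k,0)$. The same is true of $a_i$ and $d_i$, whose gradings are odd. So an element of either bidegree is a multiple of $x$, and it is a cycle only if it is zero. On the other hand, $s\,x+t\,c_2$ is a nontorsion cycle of bidegree $(-2n,0)$, and its product with $t$ has bidegree $(-2n,-2n)$.
\end{proof}

\begin{lem}\label{lem:cfkdual}
The complexes $C_n$ and $C_n^\vee$ are isomorphic.
\end{lem}
\begin{proof}
In the dual basis, the differential of $C_n^\vee$ is
\begin{gather*}
\partial a_1^*=t^2b_1^*+s^2c_1^*,\qquad \partial a_2^*=t^2(b_1^*+b_2^*)+s^2c_2^*+st\,x^*,\\
\partial x^*=st\,d_1^*,\qquad \partial b_i^*=s^2d_i^*,\qquad \partial c_i^*=t^2d_i^*,\qquad \partial d_i^*=0.
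\end{gather*}
Define an $R$-linear map $\phi\colon C_n\rightarrow C_n^\vee$ by $\phi(x)=x^*$ and
\begin{align*}
\phi(d_1)&=a_2^*, & \phi(b_1)&=c_2^*, & \phi(c_1)&=b_1^*+b_2^*, & \phi(a_1)&=d_1^*+d_2^*,\\
\phi(d_2)&=a_1^*, & \phi(b_2)&=c_1^*, & \phi(c_2)&=b_1^*, & \phi(a_2)&=d_1^*.
\end{align*}
This map is bijective and preserves the bigrading. Both $\phi\partial$ and $\partial\phi$ vanish on $a_1$ and $a_2$. On the other generators, we have
\begin{align*}
\phi(\partial d_1)&=s^2c_2^*+t^2(b_1^*+b_2^*)+st\,x^*=\partial a_2^*, & \phi(\partial d_2)&=s^2c_1^*+t^2b_1^*=\partial a_1^*,\\
\phi(\partial b_1)&=t^2d_2^*=\partial c_2^*, & \phi(\partial b_2)&=t^2d_1^*=\partial c_1^*,\\
\phi(\partial c_1)&=s^2(d_1^*+d_2^*)=\partial(b_1^*+b_2^*), & \phi(\partial c_2)&=s^2d_1^*=\partial b_1^*,
\end{align*}
and $\phi(\partial x)=st\,d_1^*=\partial x^*$. Hence $\phi$ is a chain map.
\end{proof}

These two lemmas give Theorem~\ref{thm:cfk}, which we restate.

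\begin{thm}
The symmetric knot-like complex $C_n$ has order two in $\mathfrak{C}$ and satisfies $V_0(C_n)=\nu^+(C_n)=n$. The classes $[C_{2^k}]$ for $k\ge0$ are linearly independent over $\F$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:cfkdual} gives $2[C_n]=0$. Lemma~\ref{lem:knotlike} gives the values of $V_0$ and $\nu^+$, and in particular $[C_n]\ne0$.

A nontrivial relation would express some $[C_{2^k}]$ as a sum of distinct classes $[C_{2^j}]$ with $j<k$. By \eqref{eq:subadd}, this would imply
\[
2^k\le1+2+\cdots+2^{k-1},
\]
which is false.
\end{proof}

For a bigraded ideal $I\subset(UV)$, we define a group $\mathfrak{C}_I$ in the same way from complexes over $R/I$. Here a local map is required to be an isomorphism on homology both after inverting $U$ and after inverting $V$. The group $\mathfrak{C}_{(UV)}$ is the one which is shown to be totally ordered in \cite{DHST21}.

\begin{cor}\label{cor:truncation}
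The group $\mathfrak{C}_I$ is torsion-free if and only if $I=(UV)$.
\end{cor}
\begin{proof}
A totally ordered group is torsion-free, so it remains to consider the case $UV\notin I$. The complex $C_1\otimes_RR/I$ is self-dual by Lemma~\ref{lem:cfkdual}. Its only nonzero element of bidegree $(0,0)$ is $x$, and $\partial x=UVa_2\ne0$. Hence it receives no local map from $R/I$, and it has order two.
\end{proof}

The pairing defined by $\phi$ is not symmetric, since $\phi(c_1)(b_1)=1$ while $\phi(b_1)(c_1)=0$. This cannot be avoided. The reason is that the diagonal of a symmetric bilinear form is additive in characteristic two, as in the proof of Fong's lemma in modular representation theory~\cite{Fong}.

\begin{prop}\label{prop:symmetric}
Let $C$ be a knot-like complex, and let $\phi\colon C\rightarrow C^\vee$ be a bigrading-preserving homotopy equivalence. If the pairing $\langle y,z\rangle=\phi(y)(z)$ is symmetric, then $[C]=0$ in $\mathfrak{C}$.
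\end{prop}
\begin{proof}
Put $Q(y)=\langle y,y\rangle$. Then $Q$ is additive, $Q(ry)=r^2Q(y)$ for $r\in R$, and
\[
Q(\partial y)=\langle y,\partial^2y\rangle=0.
\]
Let $\rho\colon R\rightarrow R$ be the additive map which sends $U^{2i}V^{2j}$ to $U^iV^j$ and all other monomials to zero. Since $\rho(r^2r')=r\rho(r')$, the composite $f=\rho\circ Q\colon C\rightarrow R$ is an $R$-linear chain map. It preserves the bigrading.

Let $z$ be a homogeneous nontorsion cycle. Both of its gradings are even. After inverting $UV$, the pairing on homology is perfect and $[z]$ is a generator, so $Q(z)\neq0$. As $Q(z)$ has bidegree $2\gr z$, it is a monomial with even exponents. Hence $f(z)$ is a nonzero monomial, and $f$ is local. Composing $f^\vee$ with a homotopy inverse of $\phi$ gives a local map from $R$ to $C$.
\end{proof}

\begin{rem}
Over a field of characteristic different from two, there is a smaller self-dual example, given by
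\[
\partial d=s^2b+st\,x+t^2c,\qquad\partial b=t^2a,\qquad\partial x=-2st\,a,\qquad\partial c=s^2a.
\]
Its duality sends $x$ to $-2x^*$, so it does not survive reduction modulo two.
\end{rem}

\section{Involutive knot-like complexes}\label{sec:iotak}
Recall from \cite{Zem19} that a knot-like complex $C$ defines an element of $\mathfrak{I}_K$ once it is equipped with a chain map $\iota$ which exchanges $U$ with $V$, exchanges the two gradings, and satisfies $\iota^2\sim\id+\Phi\Psi$. Here $\Phi$ and $\Psi$ are the formal derivatives of $\partial$ with respect to $U$ and $V$. Local maps are required to commute with $\iota$ up to homotopy, and the inverse of $(C,\iota)$ is $(C^\vee,\iota^\vee)$. In particular,
\[
m(C,\iota)=\inf\{k\mid \iota_*\text{ fixes a nontorsion class in }H_*(C)\text{ of bidegree }(-2k,-2k)\}
\]
depends only on the class of $(C,\iota)$ in $\mathfrak{I}_K$. It vanishes on the identity.

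The idea is to move the two arrows of $C_n$ which involve $x$ from the differential to the involution. With $s=U^n$ and $t=V^n$ as before, let $D_n$ be freely generated by $x$ and by $a_i,b_i,c_i,d_i$ for $i=1,2$, with
\[
\partial d_i=s^2b_i+t^2c_i,\qquad\partial b_i=t^2a_i,\qquad\partial c_i=s^2a_i,\qquad\partial a_i=\partial x=0.
\]
The bigrading is determined by $\gr x=(0,0)$, $\gr d_1=(-2n,-2n)$, and $\gr a_2=(2n,2n)$. Let $\iota$ exchange $b_i$ with $c_i$, fix $a_1,a_2,d_2$, and act on the remaining generators by
\[
\iota(d_1)=d_1+st\,x\qquad\text{and}\qquad\iota(x)=x+st\,a_2 .
\]
The following is a more precise form of Theorem~\ref{thm:iotak}.

\begin{thm}
The pairs $(D_n,\iota)$ for $n\ge1$ represent pairwise distinct elements of order two in $\mathfrak{I}_K$. Hence they generate a subgroup isomorphic to $(\Z/2\Z)^\infty$.
\end{thm}
\begin{proof}
The complex $D_n$ is the direct sum of $Rx$ and two Koszul complexes on $s^2$ and $t^2$. So it is knot-like, and
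\[
H_*(D_n)=R\,x\ \oplus\ R/(s^2,t^2)\,a_1\ \oplus\ R/(s^2,t^2)\,a_2 .
\]
Since $x$ and $a_2$ are cycles, $\iota$ is a chain map. All exponents in $\partial$ are even, so $\Phi=\Psi=0$. The map $\iota^2+\id$ sends $d_1$ to $s^2t^2a_2$ and the other generators to zero. It equals $\partial H+H\partial$, where $H$ sends $d_1$ to $s^2b_2$ and the other generators to zero. Thus $(D_n,\iota)$ defines an element of $\mathfrak{I}_K$.

The dual involution exchanges $b_i^*$ with $c_i^*$, fixes $a_1^*,d_1^*,d_2^*$, and satisfies
\[
\iota^\vee(a_2^*)=a_2^*+st\,x^*\qquad\text{and}\qquad\iota^\vee(x^*)=x^*+st\,d_1^* .
\]
It follows that the assignment
\[
x\mapsto x^*,\qquad d_i\mapsto a_{3-i}^*,\qquad b_i\mapsto c_{3-i}^*,\qquad c_i\mapsto b_{3-i}^*,\qquad a_i\mapsto d_{3-i}^*
\]
is an isomorphism of bigraded complexes which intertwines $\iota$ and $\iota^\vee$. Therefore $2[(D_n,\iota)]=0$.

Finally, a nontorsion homology class of bidegree $(-2k,-2k)$ has the form $(UV)^kx+w$, where $k\ge0$ and $w$ is a combination of $a_1$ and $a_2$ with coefficients in $\F[UV]$. The class $w$ is fixed by $\iota_*$, so
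\[
(\id+\iota_*)\big((UV)^kx+w\big)=(UV)^{k+n}a_2 .
\]
This vanishes in homology exactly when $k\ge n$. Hence $m(D_n,\iota)=n$, and the classes are nonzero and pairwise distinct.
\end{proof}

\end{document}
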